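\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{THM}{Theorem}
\newtheorem{COR}{Corollary}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}

\newcommand{\C}{\mathbb C}
\newcommand{\Pp}{\mathbb P}
\newcommand{\W}{\mathcal W}
\newcommand{\F}{\mathcal F}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title[Exceptional webs from finite groups]{Exceptional Webs from Finite Groups\\ and a Classification on Hopf Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A planar web is exceptional if it has maximal rank and is not algebraizable. For webs built from logarithmic $1$-forms on a compact curve, we give a necessary and sufficient condition for maximal rank which is local on the discriminant. We deduce that such a web has maximal rank whenever its tangencies are all caused by symmetries. This produces exceptional webs with up to ten foliations. One of them, a $6$-web attached to the icosahedron, contains no linearizable $4$-subweb and no hexagonal $3$-subweb.

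We then classify the completely decomposable homogeneous webs of maximal rank with reduced discriminant and at least five foliations, none of them radial. The number and the degrees of the non-linear foliations are arbitrary. There are two infinite families of exceptional webs, both quasi-linear, and exactly one other: the icosahedral web.
\end{abstract}

\maketitle

\section{Introduction and statement of the main results}

\subsection{Planar webs of maximal rank}
Let $\W=\F_1\boxtimes\cdots\boxtimes\F_k$ be a germ of $k$-web on a surface, with first integrals $u_1,\dots,u_k$. Its \emph{rank} $\rk(\W)$ is the dimension of the space of \emph{abelian relations} $\sum f_i(u_i)=0$, taken modulo constant functions $f_i$. Bol's bound is $\rk(\W)\le\binom{k-1}{2}$, and the webs dual to plane curves attain it. The webs of maximal rank which are not equivalent to these \emph{algebraic} webs are called \emph{exceptional}. Chern and Griffiths \cite{CG} asked for their classification, and suggested a comparison with the exceptional Lie groups.

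Mar\'in, Pereira and Pirio \cite{MPP} constructed exceptional $k$-webs for every $k\ge5$ by adding to an algebraic web the orbits of an infinitesimal automorphism. Pereira and Pirio \cite{PP} classified, on compact surfaces, the exceptional webs made of linear foliations and a single non-linear one. Other examples come from polylogarithms and from del Pezzo surfaces; see \cite[Chapter 6]{book} and \cite{Pirio}. Fazoli and Pereira \cite{FP} have recently shown that the abelian relations of a global web are Liouvillian.

To our knowledge, every exceptional web in this literature contains a linearizable $4$-subweb, and no classification has allowed arbitrarily many non-linear foliations. This paper goes beyond both limits for webs with an infinitesimal automorphism. It does not solve the problem of Chern and Griffiths, even for these webs: our classification requires a transversality hypothesis on the discriminant.

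\subsection{Characterization of logarithmic webs of maximal rank}
The main tool of \cite{PP} is Mih\u aileanu's necessary condition, that a web of maximal rank has zero curvature, read along the discriminant. This method has been extended in \cite{MP,Bed}. For the following class of webs, maximal rank itself can be read there.

Let $\omega_1,\dots,\omega_k$ be distinct meromorphic $1$-forms with at most simple poles on a compact Riemann surface $\Gamma$. The \emph{logarithmic web} $\W(\omega_1,\dots,\omega_k)$ on $\Gamma\times\C$ is defined by the forms $d\zeta+\omega_i$, where $\zeta$ is the coordinate on $\C$. Its local equivalence class depends only on the differences $\omega_i-\omega_j$.

In a local coordinate $z$ centered at a point of $\Gamma$, write
\[
\omega_i=\rho_i\frac{dz}{z}+d\psi_i,\qquad \psi_i \text{ holomorphic},\quad\psi_i(0)=0 .
\]
A \emph{cluster} at this point is a maximal set $I$ of indices with the same residue $\rho_i$. The \emph{exponents} of $I$ are the $|I|$ orders of vanishing of the non-zero linear combinations of the germs $e^{\lambda\psi_i}$, $i\in I$, for generic $\lambda\in\C$. Let $e(I)$ be their sum, and set
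\[
t(I)=\sum_{i<j\text{ in }I}\ord(\psi_i-\psi_j).
\]

\begin{THM}\label{T:crit}
Every cluster satisfies $e(I)\le t(I)$. A logarithmic web has maximal rank if and only if equality holds for every cluster at every point of $\Gamma$.
\end{THM}

Equality is automatic unless two of the forms $d\psi_i$, $i\in I$, agree at the point. So there are only finitely many conditions.

\subsection{A symmetry principle}
Suppose that a finite group $G\subset\mathrm{Aut}(\Gamma)$ permutes the forms $\omega_i$. Let $G_i$ be the stabilizer of $\omega_i$, and $G_{ij}=G_i\cap G_j$. The form $\omega_i-\omega_j$ descends to the curve $\Gamma/G_{ij}$.

\begin{THM}\label{T:sym}
If, for all $i\ne j$, the form induced by $\omega_i-\omega_j$ on $\Gamma/G_{ij}$ has no zeros, then $\W(\omega_1,\dots,\omega_k)$ has maximal rank.
\end{THM}

\subsection{Exceptional webs associated to finite groups}
Homogeneous rational functions $h_1,\dots,h_k$ of non-zero degrees on $\C^2$ define a web $\W(h_1,\dots,h_k)$. It is locally equivalent to the logarithmic web over $\Pp^1$ with differences $d\log h_i/\deg h_i-d\log h_j/\deg h_j$. We apply Theorem \ref{T:sym} to the finite subgroups of $\mathrm{PGL}(2,\C)$.

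The binary quadratic forms
\[
a_1=2xy,\qquad a_2=x^2-y^2,\qquad a_3=i(x^2+y^2)
\]
satisfy $a_1^2+a_2^2+a_3^2=0$. For $v\in\mathbb R^3$ put $q_v=\sum v_ia_i$. If $\Pp^1$ is identified with the unit sphere, then the roots of $q_v$ are the two ends of the axis $\mathbb Rv$. Let $q_1,\dots,q_6$ be the forms attached to the six axes through the vertices of an icosahedron. Let $b_1,\dots,b_4$ be the forms $a_1\pm a_2\pm a_3$, attached to the diagonals of a cube. Let $\ell_1,\ell_2,\ell_3$ be the linear factors of $x^3+y^3$, and let $m_1,\dots,m_4$ be any pairwise independent linear forms.

\begin{THM}\label{T:ex}
The following webs are exceptional. They remain so after adding the radial foliation $[x\,dy-y\,dx]$.
\[
\begin{array}{lll}
\text{web}&\text{first integrals}&\text{group}\\[2pt]
\mathcal I_6& q_1,\dots,q_6&\mathfrak A_5\\
\mathcal I_7& q_1,\dots,q_6,\ \ q_1\cdots q_6&\mathfrak A_5\\
\mathcal O_7& a_1,a_2,a_3,\ \ b_1,\dots,b_4&\mathfrak S_4\\
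\mathcal O_9& a_1,a_2,a_3,\ \ b_1,\dots,b_4,\ \ a_1a_2a_3,\ \ b_1b_2b_3b_4&\mathfrak S_4\\
\mathcal O'_9& a_1,a_2,a_3,\ \ x,\ y,\ x\pm y,\ x\pm iy&\mathfrak S_4\\
\mathcal D_7& \ell_1,\ell_2,\ell_3,\ \ x,\ y,\ xy,\ \ x^3+y^3&\mathfrak S_3\\
\mathcal D_8& \ell_1,\ell_2,\ell_3,\ \ \frac{\ell_2\ell_3}{\ell_1},\frac{\ell_1\ell_3}{\ell_2},\frac{\ell_1\ell_2}{\ell_3},\ \ x^3+y^3,\ \ \frac{x^3+y^3}{xy}&\mathfrak S_3\\
\mathcal K_7& m_im_j\ (i<j),\ \ m_1m_2m_3m_4&(\mathbb Z/2)^2
\end{array}
\]
No $n$-subweb of $\mathcal I_6$ with $3\le n\le5$ has maximal rank, and no $4$-subweb of $\mathcal I_6$ is linearizable.
\end{THM}

The abelian relations of $\mathcal I_6$ are linear dependences among powers of the $q_j$. Such dependences were studied by Reznick \cite{Rez}, who noticed that for these six forms they occur exactly for the exponents $1,2,3,4,8,14$. The use of Wronskians to bound them goes back to Newman and Slater \cite{NS} and to \cite{Rez}, and Section \ref{S:rank} builds on this idea. We have not seen these identities related to webs of maximal rank.

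Two of the examples have simple real models. To a set of axes $\mathbb Rv_j\subset\mathbb R^3$ we attach the \emph{web of parallels} on the unit sphere, whose first integrals are the functions $\langle v_j,\cdot\rangle$. The six axes of the icosahedron, and the seven axes through the vertices and the face centers of a cube, give exceptional webs of circles (Proposition \ref{P:sphere}).

\subsection{Classification on Hopf surfaces}
A foliation on $\C^2$ is \emph{homogeneous} if it is invariant under homotheties. These are the foliations which descend to the Hopf surfaces $(\C^2\setminus\{0\})/\langle\alpha\cdot\mathrm{id}\rangle$, $|\alpha|>1$. A completely decomposable web has \emph{reduced discriminant} if the divisor $\sum_{i<j}\mathrm{tang}(\F_i,\F_j)$ is reduced.

The exceptional webs on Hopf surfaces with only one non-linear foliation are listed in \cite[Corollary 1]{PP}. Among them are
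\[
\mathcal A_I^n=[dx^n-dy^n]\boxtimes[d(xy)],\qquad
\mathcal A_{III}^n=[(dx^n-dy^n)\,dx\,dy]\boxtimes[d(xy)] .
\]
The next theorem makes no assumption of linearity.

\begin{THM}\label{T:class}
Let $\W$ be the product of $k\ge5$ homogeneous foliations on $\C^2$, none of them radial, and suppose that its discriminant is reduced. Then $\W$ has maximal rank if and only if, up to a linear change of coordinates, it is one of the following:
\begin{enumerate}
\item a web of parallel lines;
\item $\mathcal A_I^{k-1}$ or $\mathcal A_{III}^{k-3}$;
\item the icosahedral web $\mathcal I_6$.
\end{enumerate}
\end{THM}

Excluding the radial foliation costs little: by \cite[Theorem 1]{MPP}, adding or removing it does not affect the maximality of the rank. The hypothesis on the discriminant cannot be dropped, as the other webs of Theorem \ref{T:ex} show.

\subsection{From global to local}
Theorem \ref{T:class} restricts the singularities of arbitrary webs of maximal rank. The \emph{initial foliation} of a germ of foliation on $(\C^2,0)$ is the homogeneous foliation defined by the first non-zero jet of a defining $1$-form.

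\begin{COR}\label{C:local}
Let $\F_1,\dots,\F_k$, $k\ge5$, be germs of possibly singular foliations on $(\C^2,0)$ whose product has maximal rank. Suppose that their initial foliations are distinct, are not radial, and form a web with reduced discriminant. If two of the initial foliations are non-linear, then $k=6$ and the initial web is $\mathcal I_6$.
\end{COR}

\begin{COR}\label{C:sphere}
The web of parallels attached to $k\ge5$ axes in $\mathbb R^3$, no three of them coplanar, has maximal rank if and only if these are the six axes through the vertices of a regular icosahedron.
\end{COR}

\subsection{Plan of the paper}
Section \ref{S:rank} expresses the rank through a Wronskian and proves Theorem \ref{T:crit}. Section \ref{S:groups} proves Theorems \ref{T:sym} and \ref{T:ex}. The next two sections prove Theorem \ref{T:class}. In Section \ref{S:constraints}, Mih\u aileanu's condition is shown to make a certain quadratic vector field on $\Pp^1$ holomorphic, which forces all first integrals to be linear or quadratic. Section \ref{S:class} determines these forms. The corollaries are proved in Section \ref{S:local}.

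\section{Abelian relations for webs with an infinitesimal automorphism}\label{S:rank}

\subsection{The rank and the Wronskian}
Consider a germ of web $\W$ with first integrals $u_i=\zeta+\varphi_i(s)$, where the $\varphi_i'(s)$ are distinct. Let $R$ be the space of tuples $(f_i)$ with $\sum f_i(u_i)=0$. Constants are not discarded, so $\dim R=\rk(\W)+k-1$.

As in \cite{MPP}, the vector field $\partial_\zeta$ acts on $R$ by $(f_i)\mapsto(f_i')$, and $R$ is the sum of the generalized eigenspaces $R_\lambda$. An element of $R_\lambda$ is a relation of \emph{weight} $\lambda$. Its components have the form $P_i(u_i)e^{\lambda u_i}$ with $P_i$ polynomial. A relation \emph{involves} $\F_i$ if $f_i$ is not constant.

Set
\[
w(\lambda,s)=e^{-\lambda\sum\varphi_i}\det\big(\partial_s^m e^{\lambda\varphi_i}\big)_{0\le m<k,\ 1\le i\le k},
\qquad
\Delta(s)=\prod_{i<j}(\varphi_j'-\varphi_i').
\]
Then $w$ is a polynomial in $\lambda$ of degree $\binom k2$ with leading coefficient $\Delta$. Let $b_\W(\lambda)$ be the monic greatest common divisor of the polynomials $w(\cdot,s)$, as $s$ varies.

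\begin{prop}\label{P:rank}
The dimension of $R_\mu$ is the multiplicity of $\mu$ as a root of $b_\W$. In particular $\rk(\W)=\deg b_\W-k+1$, and $\W$ has maximal rank if and only if $w/\Delta$ does not depend on $s$.
\end{prop}

\begin{proof}
Let $\mathcal O=\C\{s\}$, and let $M\subset\mathcal O[[\varepsilon]]$ be the $\C[[\varepsilon]]$-module spanned by the $k$ series $e^{(\mu+\varepsilon)\varphi_i}$. It is free of rank $k$, because $w\neq0$. Let $\widetilde M$ be its saturation, the set of elements of $\mathcal O[[\varepsilon]]$ which are multiplied into $M$ by a power of $\varepsilon$.

A function $P_i(u)e^{\mu u}$ can be written uniquely as $\mathrm{Res}_{\varepsilon=0}\,c_i(\varepsilon)e^{(\mu+\varepsilon)u}$, with $c_i\in\varepsilon^{-1}\C[\varepsilon^{-1}]$. These functions form a relation if and only if
\[
\mathrm{Res}_{\varepsilon=0}\ e^{\varepsilon\zeta}\sum c_i(\varepsilon)e^{(\mu+\varepsilon)\varphi_i}=0\qquad\text{for all }\zeta .
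\]
This says that $\sum c_ie^{(\mu+\varepsilon)\varphi_i}$ has no pole at $\varepsilon=0$. Hence $R_\mu\simeq\widetilde M/M$, and $\widetilde M$ is free of rank $k$.

A basis of $\widetilde M$ remains linearly independent modulo $\varepsilon$, so its Wronskian is not divisible by $\varepsilon$. The length of $\widetilde M/M$ is therefore the order in $\varepsilon$ of $w(\mu+\varepsilon,\cdot)$. This proves the first assertion. The others follow from $\binom{k-1}2+k-1=\binom k2$.
\end{proof}

\subsection{Proof of Theorem \ref{T:crit}}
For a logarithmic web take $d\varphi_i=\omega_i$. Under a change of the coordinate $s$, both $w$ and $\Delta$ are multiplied by the same factor. Thus $B=w/\Delta$ is a monic polynomial in $\lambda$ whose coefficients are meromorphic functions on $\Gamma$. By Proposition \ref{P:rank}, the rank is maximal if and only if these coefficients have no poles.

Fix a point of $\Gamma$ and a generic $\lambda$. The span of the functions $e^{\lambda\varphi_i}=z^{\lambda\rho_i}e^{\lambda\psi_i}$ has a basis of the form $z^{\alpha}(1+\cdots)$. Here $\alpha$ runs over the $k$ distinct numbers $\lambda\rho+e$, where $\rho$ is the residue of a cluster and $e$ is one of its exponents. The Wronskian of this basis is
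\begin{equation}\label{E:lead}
\pm\prod_{\alpha<\alpha'}(\alpha'-\alpha)\cdot z^{\sum\alpha-\binom k2}(1+\cdots),
\end{equation}
for any ordering of the $\alpha$. So $\ord w=\sum_Ie(I)-\binom k2$.

In $\Delta$, a pair of indices from different clusters contributes $-1$ to the order, and a pair from the same cluster contributes $\ord(\psi_i-\psi_j)-1$. So $\ord\Delta=\sum_It(I)-\binom k2$, and
\[
\ord B=\sum_I\big(e(I)-t(I)\big).
\]
For generic $\lambda$, the left-hand side is the least order of a coefficient of $B$. It is non-positive since $B$ is monic. The same computation for the subweb indexed by a single cluster gives $e(I)\le t(I)$. Therefore $B$ has no pole at the point if and only if $e(I)=t(I)$ for all $I$. \qed

\subsection{Relations forced by a pole}

\begin{lemma}\label{L:forced}
Let $\W$ be a logarithmic web of maximal rank. Suppose that, at some point, $\{i\}$ is a cluster with residue $\rho$, and another cluster has residue $\rho'$ and an exponent $e>0$. Then there is a relation of weight $e/(\rho-\rho')$ involving $\F_i$.
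\end{lemma}

\begin{proof}
Let $\W'$ be obtained from $\W$ by removing $\F_i$. Let $c(\lambda)$ and $c'(\lambda)$ be the leading Laurent coefficients in $z$ of the Wronskians $w$ of $\W$ and $\W'$. They are polynomials in $\lambda$.

The changes of basis used to obtain \eqref{E:lead} take place inside each cluster, so they have the same determinant for $\W$ and for $\W'$. Hence $c=\pm c'\prod(\alpha-\lambda\rho)$, where $\alpha$ runs over the numbers attached to $\W'$.

Since $\W$ has maximal rank, $c$ is a constant multiple of $b_\W$. On the other hand $b_{\W'}$ divides $c'$. So $e/(\rho-\rho')$ has greater multiplicity in $b_\W$ than in $b_{\W'}$, and Proposition \ref{P:rank} concludes.
\end{proof}

\section{Abelian relations for webs associated to finite groups}\label{S:groups}

\subsection{Proof of Theorem \ref{T:sym}}
Fix a point of $\Gamma$. Its stabilizer $H\subset G$ is cyclic, say of order $n$. Choose $z$ so that a generator acts by $z\mapsto\epsilon z$, with $\epsilon$ a primitive $n$-th root of unity.

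Let $I$ be a cluster. The group $H$ preserves $I$ and permutes the germs $\psi_i$, $i\in I$. Put $n_i=|G_i\cap H|$. For distinct $i,j\in I$, the form $\omega_i-\omega_j$ is holomorphic at the point, and it is the pull-back of a form without zeros on $\Gamma/G_{ij}$. So the order of $\psi_i-\psi_j$ is the ramification index:
\begin{equation}\label{E:gcd}
\ord(\psi_i-\psi_j)=|G_{ij}\cap H|=\gcd(n_i,n_j).
\end{equation}

For generic $\lambda$, the span $E$ of the germs $e^{\lambda\psi_i}$, $i\in I$, is the permutation representation of $H$ on $I$. For $0\le r<n$ let $E_r$ be the subspace of germs with $f(\epsilon z)=\epsilon^rf(z)$. Its dimension $d_r$ is the number of $H$-orbits in $I$ whose stabilizer has order dividing $r$. The orders of vanishing in $E_r$ are $d_r$ distinct non-negative integers congruent to $r$ modulo $n$. Consequently
\begin{equation}\label{E:lower}
e(I)\ge\sum_{r=0}^{n-1}rd_r+n\sum_{r=0}^{n-1}\binom{d_r}2 .
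\end{equation}

An orbit with stabilizer of order $a$ has $n/a$ elements. It contributes $a\binom{n/a}2$ to the first sum. By \eqref{E:gcd}, this is the contribution to $t(I)$ of the pairs inside the orbit.

Two distinct orbits, with stabilizers of orders $a$ and $a'$, contribute
\[
n\cdot\frac{n}{\mathrm{lcm}(a,a')}=\frac na\cdot\frac n{a'}\cdot\gcd(a,a')
\]
to the second term. This is the contribution to $t(I)$ of the pairs with one index in each orbit.

So the right-hand side of \eqref{E:lower} equals $t(I)$, and Theorem \ref{T:crit} applies. \qed

\subsection{The eight webs}\label{S:eight}
For a web $\W(h_1,\dots,h_k)$ let $\delta_i=\mathrm{div}(h_i)/\deg h_i$, a $\mathbb Q$-divisor of degree one on $\Pp^1$. As $\omega_i$ we take the logarithmic form with residue divisor $\delta_i-\frac1k\sum_j\delta_j$. A group which permutes the $\delta_i$ permutes the $\omega_i$.

A logarithmic form on $\Pp^1$ with exactly two poles has no zeros. So the hypothesis of Theorem \ref{T:sym} holds as soon as
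\begin{equation}\label{E:two}
\text{the support of $\delta_i-\delta_j$ consists of two orbits of a subgroup of $G_{ij}$.}
\end{equation}
This is automatic when the support consists of two points. We check the remaining pairs of each web.

\emph{The webs $\mathcal I_6$ and $\mathcal I_7$.} For two of the six axes, the half-turn about their common perpendicular belongs to $G$ and reverses both. The stabilizer of an axis has two orbits on the twelve vertices, of sizes $2$ and $10$.

\emph{The webs $\mathcal O_7$ and $\mathcal O_9$.} For two of the seven axes, we use again the half-turn about the common perpendicular. The roots of $a_1a_2a_3$ and of $b_1b_2b_3b_4$ are the vertices of the octahedron and of the cube, which are two $G$-orbits. The stabilizer of a fourfold axis has two orbits on the first set, one of them the axis, and is transitive on the second. The stabilizer of a threefold axis has two orbits on the second set, one of them the axis, and is transitive on the first.

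\emph{The web $\mathcal O_9'$.} The six linear forms vanish at the vertices of the octahedron. The half-turn about a coordinate axis fixes two of these vertices and reverses the other two coordinate axes.

\emph{The webs $\mathcal D_7$ and $\mathcal D_8$.} Here $G$ is generated by $(x,y)\mapsto(y,x)$ and $(x,y)\mapsto(x,e^{2\pi i/3}y)$. Let $\sigma_i\in G$ be the involution fixing the root of $\ell_i$. It exchanges the roots of the other two $\ell_j$, and it exchanges the roots of $xy$. It works for the pairs which contain $\ell_i$ or $\ell_1\ell_2\ell_3/\ell_i^2$ and whose support has more than two points. The rotation of order three works for $(x,x^3+y^3)$ and $(y,x^3+y^3)$. The whole group works for $x^3+y^3$ paired with $xy$ or with $(x^3+y^3)/xy$.

\emph{The web $\mathcal K_7$.} Here $G$ is the group of Möbius transformations inducing the double transpositions of the roots of the $m_i$. The element $(12)(34)$ works for any two of $m_1m_2$, $m_3m_4$ and $m_1m_2m_3m_4$, and likewise for the other two elements.

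Thus all eight webs have maximal rank. By \cite[Theorem 1]{MPP}, so do their products with the radial foliation. To see that they are exceptional we use the following remark.

\begin{lemma}\label{L:nonlin}
Suppose that two foliations of a web are tangent along a curve $T$ which is not invariant by them, and that four foliations of the web are pairwise transverse at a generic point of $T$. Then the web is not linearizable.
\end{lemma}

\begin{proof}
Near that point, the leaves of the four foliations are solutions of a unique holomorphic equation $y''=A(x,y,y')$ with $A$ cubic in $y'$. If the web is linearizable at some point, then all its leaves satisfy this equation, by analytic continuation. The two tangent foliations then have the same leaves through the points of $T$. These leaves fill an open set, which is absurd.
\end{proof}

In $\mathcal O_9'$ and $\mathcal D_7$ there are at least four pairwise transverse linear foliations, and a linear foliation is tangent to a non-linear one along a line which is not invariant.

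In each of the other six webs, one of the involutions used above has a fixed point outside the supports of the $\delta_i$, with stabilizer of order two, and it fixes at least two of the $\delta_i$ and moves at least four. (For $\mathcal O_7$ and $\mathcal O_9$, take the half-turn about an axis through the midpoints of two edges of the cube. For $\mathcal K_7$, replace the stabilizer in $\mathrm{PGL}(2,\C)$ by that in $G$.) By \eqref{E:gcd}, along the corresponding line the fixed foliations are tangent and the others are pairwise transverse. So Lemma \ref{L:nonlin} applies to all eight webs.

\subsection{Explicit abelian relations for $\mathcal I_6$}
Write $q_j=q_{v_j}$ with unit vectors $v_j$. For even $m$, the sum $\sum q_j^m$ is an invariant of degree $2m$ of the binary icosahedral group. The ring of invariants has generators of degrees $12$, $20$ and $30$. Therefore
\[
\sum q_j^2=\sum q_j^4=\sum q_j^8=\sum q_j^{14}=0 .
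\]
In particular the quartic $\sum\langle v_j,X\rangle^4$ on $\C^3$ is divisible by $\langle X,X\rangle$, and being invariant it is a multiple of $\langle X,X\rangle^2$. Differentiating it in a direction $v$ and restricting to the cone $\langle X,X\rangle=0$ gives
\[
\sum\langle v_j,v\rangle\,q_j^3=0\qquad\text{for all } v\in\C^3 .
\]
There are also three linear relations among the $q_j$. This makes $4+3+3=10$ relations, hence all of them.

Any three of the $v_j$ are independent. So for $3\le n\le5$, an $n$-subweb carries $n-3$ of the relations of exponent one, $n-3$ of those of exponent three, and no others. Its rank is $2(n-3)$, which is less than $\binom{n-1}2$.

A $4$-subweb has a relation involving its four foliations. If it were linearizable, it would be algebraizable by the converse of Abel's theorem \cite[Chapter 4]{book}, and would have rank three. This completes the proof of Theorem \ref{T:ex}. \qed

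\subsection{Models on the sphere}

\begin{prop}\label{P:sphere}
The webs of parallels attached to the axes of $\mathcal I_6$ and of $\mathcal O_7$ are exceptional.
\end{prop}

\begin{proof}
In both cases the quadratic forms $q_j$ have no common roots. Continue a relation of the homogeneous web towards a root of $q_j$. All the other components are holomorphic there, so the $j$-th one is too. It follows that the relations are spanned by identities $\sum c_jq_j^m=0$ with $m$ a positive integer.

Let $P_m$ be the Legendre polynomial. The function $P_m(\langle v_j,X\rangle)$ on the unit sphere extends to a harmonic homogeneous polynomial of degree $m$. On the cone $\langle X,X\rangle=0$, this polynomial equals $\langle v_j,X\rangle^m$ times a non-zero constant depending only on $m$. A harmonic polynomial which vanishes on the cone is zero. Therefore
\[
\sum c_jq_j^m=0\quad\Longrightarrow\quad\sum c_jP_m(\langle v_j,X\rangle)=0\ \text{ on the sphere},
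\]
and the web of parallels has maximal rank.

Take a plane containing two of the axes, and missing at least four. The corresponding two foliations are tangent along the great circle in this plane, and are orthogonal to it. Use coordinates in which this circle is the equator. An axis of latitude $\theta$ and longitude $\phi_0$ gives leaves of slope $\cot\theta\,\sin(\phi-\phi_0)$ at the point of longitude $\phi$ on the equator. These functions of $\phi$ are distinct for distinct axes outside the plane. So Lemma \ref{L:nonlin} applies.
\end{proof}

\section{Constraints on homogeneous webs with reduced discriminant}\label{S:constraints}

In this section and the next, $\W$ satisfies the hypotheses of Theorem \ref{T:class} and has maximal rank.

Each $\F_i$ is defined by a unique closed homogeneous rational $1$-form $\eta_i$ taking the value $1$ on the radial vector field. In coordinates $(x,y)=e^\zeta(1,z)$ we have $\eta_i=d\zeta+p_i(z)\,dz$. The poles of $\eta_i$ are the $\F_i$-invariant lines through the origin, and its residues add up to $1$. We identify these lines with points of $\Pp^1$.

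The divisor $\mathrm{tang}(\F_i,\F_j)$ is the sum of the divisor of the form $\eta_i-\eta_j$ on $\Pp^1$ and of the polar divisors of $\eta_i$ and $\eta_j$. So the hypothesis on the discriminant has the following consequences.
\begin{enumerate}
\item[(R1)] At most two of the $\eta_i$ have a pole at a given point. If two do, we say that the pole is \emph{shared}. Then one of the two poles is simple; if both are simple, the residues differ; and no other pair of foliations is tangent along that line.
\item[(R2)] Along any other line at most one pair $\F_i,\F_j$ is tangent, and then $\eta_i-\eta_j$ has a simple zero there.
\end{enumerate}

\subsection{First integrals}

\begin{lemma}\label{L:poly}
Each $\F_i$ has a first integral $h_i$ which is a homogeneous polynomial without multiple factors. Let $D_i$ be its degree.
\begin{enumerate}
\item A relation of weight $\lambda\ne0$ has the form $\sum c_ih_i^{\lambda/D_i}=0$, where $c_i=0$ unless $\lambda/D_i$ is a positive integer.
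\item For every $i$ and every $e\in\{1,\dots,k-3\}$, there is a relation of weight $eD_i$ involving $\F_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Bol's bound for the $(k-1)$-subwebs, each $\F_i$ is involved in a relation of some weight $\lambda$. Suppose that $\eta_i$ has a multiple pole at $z=0$, so that $u_i=\int\eta_i$ has a pole there. If $\lambda\ne0$, the $i$-th component of the relation grows exponentially in some sector, while by (R1) the others have moderate growth. If $\lambda=0$, the $i$-th component grows like a negative power of $z$, and the others at most like a power of $\log z$. Both are impossible. So all poles are simple, and $\W$ is locally a logarithmic web.

Consider a relation of weight $\lambda\neq0$ involving $\F_i$, and a pole of $\eta_i$ with residue $\rho$. Analytic continuation around this pole changes at most two components. A relation with two terms is constant, so it changes none. Thus $f_i(u+2\pi\sqrt{-1}\,\rho)=f_i(u)$, which gives $f_i=c_ie^{\lambda u}$ and $\lambda\rho\in\mathbb Z$. At most one other component is singular at the pole, and by (R1) it has a different order. Hence $\lambda\rho>0$.

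At any pole of $\eta_i$, the index $i$ is a cluster by itself. By (R1) and (R2), the cluster of the forms without a pole contains $k-2$ foliations which are pairwise transverse there. So $0,1,\dots,k-3$ are among its exponents. By Lemma \ref{L:forced}, $\F_i$ is involved in relations of weights $e/\rho$ for $1\le e\le k-3$.

Taking $e=1$, we see that the quotient of any two residues of $\eta_i$ is a positive integer. So all its residues are equal, and the lemma follows.
\end{proof}

By (R1), two forms $h_i$ with a common root have different degrees.

\subsection{A holomorphic quadratic vector field}
Fix $i$. For $j\ne i$ let $v_j=(\eta_j-\eta_i)^{-1}$, a meromorphic vector field on $\Pp^1$. Define
\[
E_i=\sum_{\substack{j<l\\ j,l\ne i}}v_jv_l ,
\]
a meromorphic section of the square of the tangent bundle.

We use two known results. By Mih\u aileanu's theorem \cite{Mi}, a web of maximal rank has zero curvature. By \cite[Theorem 7.1]{PP}, if $\F_i$ and $\F_j$ are the only two foliations tangent along a curve, and the curvature is holomorphic there, then the curve is invariant either by $\F_i$ or by the $\F_i$-barycenter of the remaining $k-2$ foliations. This barycenter is the mean of their directions in an affine coordinate for which the direction of $\F_i$ is at infinity.

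In our situation $v_l$ is such a coordinate for the direction of $\F_l$, and the radial direction has coordinate $0$. Therefore
\begin{equation}\label{E:bary}
\sum_{l\ne i,j}v_l=0\qquad\text{at every zero of }\eta_j-\eta_i .
\end{equation}

\begin{lemma}\label{L:E}
The section $E_i$ is holomorphic. If $z$ is a local coordinate at a root of $h_i$, and $D=D_i$, then
\[
E_i=\Big((k-2)D^2\Big(\frac{k-3}2+\kappa\Big)z^2+O(z^3)\Big)\partial_z^2 .
\]
Here $\kappa=1$ if the root is not shared, and $\kappa=D'/(D'-D)$ if it is shared with a form of degree $D'$.
\end{lemma}

\begin{proof}
The poles of $v_j$ are the zeros of $\eta_j-\eta_i$. They are simple, and the other $v_l$ are holomorphic there. So \eqref{E:bary} shows that $E_i$ has no poles.

At a root of $h_i$ we have $v_j=(-Dz+\cdots)\partial_z$ if $h_j$ does not vanish there. If $h_j$ vanishes there and has degree $D'$, then $v_j=(-\kappa Dz+\cdots)\partial_z$. The formula follows.
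\end{proof}

The square of the tangent bundle of $\Pp^1$ has degree four. Lemma \ref{L:E} therefore has two consequences.
\begin{enumerate}
\item[(a)] If $D_i\ge3$, then $E_i=0$.
\item[(b)] If $h_i=xy$, then $E_i$ is a constant multiple of $(z\partial_z)^2$, where $z=y/x$. So the two roots of a quadratic form have the same value of $\kappa$. Either both are unshared, or both are shared with forms of the same degree.
\end{enumerate}

\subsection{A bound for the degrees}

\begin{prop}\label{P:deg}
Every $h_i$ is linear or quadratic.
\end{prop}

\begin{proof}
Suppose that $D=D_i\ge3$. By (a), $\kappa=-(k-3)/2$ at every root of $h_i$. So every root is shared with a form $h_j$ of degree $D'=D(k-3)/(k-1)$. At such a root, the value of $\kappa$ for $h_j$ is $D/(D-D')>0$. Hence $E_j\ne0$ and $D'\le2$.

As $k\ge5$, only $(k,D,D')=(5,4,2)$ and $(7,3,2)$ are possible. By (b), a quadratic form which shares one root with a form of degree $D$ shares its other root with a form of degree $D$ too.

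Let $k=5$. Two quartics would require four quadratics, which is too many. So there is one quartic, and it is the product $qq'$ of two quadratics of the web. Then $q$, $q'$ and $qq'$ define three foliations which are tangent along the zeros of the Jacobian of $q$ and $q'$. This contradicts the hypothesis on the discriminant.

Let $k=7$. The roots of the cubics are distributed in pairs among quadratics, so the number of cubics is even. There are thus two cubics, at least three quadratics, and at most two linear forms. By Lemma \ref{L:poly}, a linear form would be involved in a relation of weight one among linear forms. Such a relation needs three terms, so there are no linear forms. But then the relation of weight three given by Lemma \ref{L:poly} involves only the two cubics, which is absurd.
\end{proof}

\section{The classification on Hopf surfaces}\label{S:class}

Let $n$ be the number of linear forms among the $h_i$, so that $k-n$ of them are quadratic. If $n=k$, then $\W$ is a web of parallel lines. So we assume that one of the forms is $h_i=xy$.

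Put $y/x=e^t$ and write $v_j=2w_j(t)\,\partial_t$. By (b),
\begin{equation}\label{E:const}
\sum_{j<l}w_jw_l\ \text{ is constant.}
\end{equation}
The functions $w_j$ are as follows.
\begin{itemize}
\item For $h_j=x$ and $h_j=y$ we get $w_j=-1$ and $w_j=1$. By (b), either both forms occur or neither does.
\item For $h_j=y-e^{t_j}x$ we get $w_j=\tanh\frac{t-t_j}2$.
\item For $h_j=y^2-2\beta_je^{t_j}xy+e^{2t_j}x^2$, with $\beta_j\neq\pm1$, we get
\[
w_j=\frac{\cosh(t-t_j)-\beta_j}{\sinh(t-t_j)} .
\]
This function has poles at $t_j$ and at $t_j+\pi i$.
\end{itemize}
By (R2), no two of the $w_j$ have a common pole.

\subsection{Webs containing a linear foliation}

\begin{prop}\label{P:mixed}
If $0<n<k$, then $\W$ is linearly equivalent to $\mathcal A_I^{k-1}$ or to $\mathcal A_{III}^{k-3}$.
\end{prop}

\begin{proof}
By Lemma \ref{L:poly}, there are relations of all weights $1,\dots,k-3$, and a relation of odd weight $m$ involves only linear forms. The $m$-th powers of at most $m+1$ pairwise independent linear forms are linearly independent. So every odd $m\le k-3$ satisfies $m\le n-2$. It follows that either $k-n=1$, or $k-n=2$ and $n$ is odd.

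Let $n'$ be the number of linear forms other than $x$ and $y$, so that $n'=n$ or $n'=n-2$. Let $Y=\prod\cosh\frac{t-t_j}2$, the product being taken over these forms. It is a Laurent polynomial in $e^{t/2}$ with extreme terms $e^{\pm n't/2}$.

For these $n'$ forms we have $w_j^2=1-2w_j'$, and hence
\[
\sum w_j=\frac{2Y'}Y,\qquad\sum_{j<l}w_jw_l=\frac{2Y''}Y-\frac{n'}2 .
\]
The pair $x,y$, if present, adds only a constant to \eqref{E:const}.

If $k-n=1$, then \eqref{E:const} reads $Y''=cY$. So $Y$ is a combination of $e^{\pm n't/2}$, and the product of the $n'$ linear forms is $x^{n'}-y^{n'}$ after rescaling. This gives the two webs of the statement.

Suppose that $k-n=2$, so that $n'$ is odd. After translating $t$, the second quadratic has $w=(\cosh t-\beta)/\sinh t$, and \eqref{E:const} reads
\[
Y''+wY'=cY .
\]
Since $w$ is odd, $Y(-t)$ is another solution. The Wronskian $Z$ of $Y(t)$ and $Y(-t)$ is a Laurent polynomial in $e^{t/2}$ with $Z'=-wZ$. As $w\to\pm1$ when $\mathrm{Re}\,t\to\pm\infty$, it tends to zero at both ends, and so it vanishes.

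Thus the $n'$ zeros of $Y$ modulo $2\pi i$ form a set invariant under $t\mapsto-t$. As $n'$ is odd, one of them is $0$ or $\pi i$. This point is a common pole of $w$ and of some $w_j$, a contradiction.
\end{proof}

\subsection{Webs defined by quadratic forms}

\begin{prop}\label{P:quad}
If $n=0$, then $\W$ is linearly equivalent to $\mathcal I_6$.
\end{prop}

\begin{proof}
Let $N=k-1$. Apply \eqref{E:bary} at the two poles $t_j$ and $t_j+\pi i$ of $w_j$. The sum and the difference of the two equations are
\[
\sum_{l\ne j}\coth(t_j-t_l)=0,\qquad\sum_{l\ne j}\frac{\beta_l}{\sinh(t_j-t_l)}=0 .
\]
Put $Z_j=e^{2t_j}$ and $B_j=\beta_je^{t_j}$. The $Z_j$ are distinct and non-zero.

We solve the first system by Stieltjes' method. It says that the polynomial $\Pi=\prod(Z-Z_j)$ satisfies $Z\Pi''=(N-1)\Pi'$ at its $N$ roots. For reasons of degree this holds identically. So $\Pi=Z^N-c$, and after rescaling the $Z_j$ are the $N$-th roots of unity.

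The second system reads $\sum_{l\neq j}B_l/(Z_j-Z_l)=0$. For $1\le m\le N$ we have
\[
\sum_{l\ne j}\frac{Z_l^m}{Z_j-Z_l}=\Big(m-\frac{N+1}2\Big)Z_j^{m-1}.
\]
Expanding $(B_l)$ in the basis $(Z_l^m)$, we find that all $B_l$ vanish if $N$ is even. If $N$ is odd, then $B_l=\beta Z_l^{(N+1)/2}$ for some constant $\beta$. In both cases $\beta_j^2$ does not depend on $j$.

Give the three-dimensional space of binary quadratic forms the inner product which polarizes the discriminant, and normalize the $h_j$ to have square one. Then
\[
\langle h_i,h_j\rangle^2=\frac{\beta_j^2}{\beta_j^2-1} .
\]
The index $i$ was arbitrary. So $\langle h_i,h_j\rangle^2$ takes the same value $\alpha\ne1$ for all pairs $i\neq j$.

If $N$ is even, then $\alpha=0$, and we have $k\ge5$ orthonormal vectors in dimension three. So $N$ is odd and $k$ is even. We now use the classical bound for equiangular lines. The tensors $h_j\otimes h_j$ lie in a space of dimension six. Their Gram matrix has $1$ on the diagonal and $\alpha$ elsewhere, so its rank is at least $k-1$. Hence $k\le7$, and $k=6$.

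Up to constant factors and a renumbering, the forms are now
\[
xy,\qquad \epsilon^jx^2-2\beta xy+\epsilon^{-j}y^2\quad(0\le j\le4),\qquad\epsilon=e^{2\pi i/5}.
\]
The inner product of two of the last five is $4\big(\beta^2-\cos\frac{2\pi d}5\big)$, where $d\in\{1,2\}$ is the distance between their indices modulo $5$. The two values must be opposite. So $2\beta^2=\cos\frac{2\pi}5+\cos\frac{4\pi}5=-\frac12$. The sign of $\beta$ is changed by $y\mapsto-y$.

There is therefore at most one such web up to linear equivalence. The web $\mathcal I_6$ is one: it has maximal rank, and its $15$ pairs of foliations are tangent along the $30$ distinct lines corresponding to the ends of the twofold axes of the icosahedron.
\end{proof}

\subsection{Proof of Theorem \ref{T:class}}
Propositions \ref{P:deg}, \ref{P:mixed} and \ref{P:quad} show that a web of maximal rank is in the list. Conversely, the webs of the list satisfy \eqref{E:two}, for the trivial group, a dihedral group and the icosahedral group respectively. So they have maximal rank by Theorem \ref{T:sym}. \qed

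\section{From global to local}\label{S:local}

In a holomorphic family of webs, the set of parameters for which the rank is maximal is closed \cite[Theorem 11.1]{PP}. Both corollaries follow by degenerating to a homogeneous web.

\begin{proof}[Proof of Corollary \ref{C:local}]
Pull back the web by $(x,y)\mapsto(\tau x,\tau y)$, and divide each defining form by the appropriate power of $\tau$. This gives a holomorphic family whose member at $\tau=0$ is the initial web. That web therefore has maximal rank. In the list of Theorem \ref{T:class}, only $\mathcal I_6$ has two non-linear foliations.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:sphere}]
The icosahedral web of parallels has maximal rank by Proposition \ref{P:sphere}.

Conversely, suppose that the web attached to the axes $\mathbb Rv_j$ has maximal rank. Restrict the linear forms $\langle v_j,\cdot\rangle$ to the complex quadrics $\langle X,X\rangle=\tau$. For $\tau\ne0$ the resulting webs are all equivalent to the web of parallels. For $\tau=0$ we get $\W(q_{v_1},\dots,q_{v_k})$, which thus has maximal rank.

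The Jacobian of $q_v$ and $q_{v'}$ is proportional to $q_{v\times v'}$, whose roots are the two unit normals to the plane spanned by $v$ and $v'$. Since no three axes are coplanar, the discriminant is reduced. By Theorem \ref{T:class}, the web is linearly equivalent to $\mathcal I_6$.

So there is a complex orthogonal transformation taking the unit vectors $v_j$, up to sign, to those of the icosahedron. Both sets span $\mathbb R^3$, so this transformation is real.
\end{proof}

\end{document}
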